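\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Der}{\operatorname{Der}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Algebraic matroids, a chain rule, and\\ the skew hyperfield of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pendavingh showed that a finite family $x$ in a field extension $K\subseteq L$ of characteristic $p>0$ defines a matroid over a skew hyperfield $L^\sigma$ of Frobenius-twisted monomials. This matroid refines the algebraic matroid of $x$, and it records the derivations of every Frobenius twist of $x$.

We give a short proof. It rests on an $L^\sigma$-valued derivative $\delta$ in one variable, which satisfies $\delta(y^p)=T\delta(y)$ and a chain rule. The chain rule says that circuits and cocircuits are orthogonal, and the matroid axioms follow directly. No quasi-Pl\"ucker axioms are needed.
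\end{abstract}

\maketitle

\section{Introduction}

Consider fields $K\subseteq L$, with $L$ algebraically closed, and a finite family $x=(x_e:e\in E)$ in $L$. The subfamilies that are algebraically independent over $K$ are the independent sets of the {\em algebraic matroid} $M(K,x)$. In characteristic $0$, the differentials $dx_e$ represent this matroid linearly. In characteristic $p$ they need not, because differentiation kills $p$-th powers.

Lindstr\"om \cite{Lin85} dealt with this by applying powers of the Frobenius map $\sigma:y\mapsto y^p$ to the individual $x_e$ before differentiating. Bollen, Draisma, and Pendavingh \cite{BDP18} collected the linear spaces that arise from all twists $\sigma^m(x):=(\sigma^{m_e}(x_e):e\in E)$, $m\in\Z^E$, in a {\em Frobenius flock}. From it they derived the {\em Lindstr\"om valuation} of $M(K,x)$, which Cartwright \cite{Car18} then expressed in inseparable degrees.

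Pendavingh \cite{Pen18} united these objects in a single matroid with coefficients, in the sense of Baker and Bowler \cite{BB}. The coefficients are monomials $aT^i$ with $a\in L$, subject to $Ta=a^pT$, and they form a skew hyperfield $L^\sigma$. His main theorem is that the {\em $\sigma$-derivatives} of the circuit polynomials of $x$ are the circuits of a left $L^\sigma$-matroid $M^\sigma(K,x)$, whose cocircuits come from derivations. The $K$-derivations of $K(\sigma^m(x))$ can be read off from this matroid for every $m$. We reprove these statements as Theorems \ref{thm:main} and \ref{thm:der}.

The proof in \cite{Pen18} has two parts. First, an axiom system of quasi-Pl\"ucker coordinates is developed and shown to be equivalent both to the circuit axioms and to an orthogonality condition. Second, circuits and cocircuits are each checked to be unique up to scaling, their behavior under Frobenius twists is found by a case analysis, and twists are used to reduce orthogonality to a special case. Bowler and Pendavingh \cite{BP19} later observed that uniqueness up to scaling follows from orthogonality, but their elimination axiom still comes from the first part. We know of no other proof.

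We keep the plan of exhibiting orthogonal circuits and cocircuits, and replace both parts. The main point is to define one derivative $\delta$ on the whole algebraic closure of $k(t)$, where $k$ is algebraically closed, instead of working in a field generated by $x$. The identity $\delta(y^p)=T\delta(y)$ is then immediate, and orthogonality follows by differentiating a polynomial relation once. The behavior under twists, an ingredient in \cite{Pen18}, becomes a consequence. In place of the first part, we obtain circuit elimination by pairing three circuits with one cocircuit.

The formula for $\delta$ is adapted from the cocircuit formula of \cite{Pen18}. Lemma \ref{lem:dual} is a known statement \cite{BB,Pen18,BP19}, and its direct proof follows the use of fundamental cocircuits familiar from oriented, phased, and hyperfield matroids \cite{BLV78,AD12,BB}. Lemmas \ref{lem:poly} and \ref{lem:val} are essentially Cartwright's \cite{Car18}. We prove all three, and rely only on textbook facts about fields, hyperfields, and matroids.

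Two statements of \cite{Pen18} need a correction. The cocircuit formula has to be applied after enlarging the field of constants, and the statement about derivations requires a separability hypothesis, which always holds if $K$ is perfect. The claim that the $\sigma$-derivatives form a matroid holds as stated, for every $K$.

Section \ref{sec:prelim} fixes notation, Section \ref{sec:skew} derives the matroid axioms from orthogonality, and Section \ref{sec:mono} describes $L^\sigma$. Section \ref{sec:alg} constructs $\delta$ and $M^\sigma(K,x)$, and Section \ref{sec:flock} recovers the derivations. In Section \ref{sec:final} we explain why the two corrections are forced.

\section{\label{sec:prelim}Preliminaries}

\subsection{Skew hyperfields}
A {\em skew hyperfield} $H$ consists of a multiplicative group $H^\star$, an absorbing element $0$, and a commutative and associative addition $\boxplus$ whose values are nonempty subsets of $H$. Multiplication distributes over $\boxplus$ on both sides, $a\boxplus 0=\{a\}$, each $a$ has a unique negative $-a$ with $0\in a\boxplus -a$, and $a\in b\boxplus c$ is equivalent to $c\in a\boxplus -b$. We use that
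$$0\in a\boxplus b\iff b=-a,\qquad 0\in a\boxplus b\boxplus -c\iff c\in a\boxplus b,\qquad (-a)b=-(ab).$$

\subsection{Matroids}
For matroid terminology see \cite{Oxley}. We abbreviate $F\cup\{a\}$ to $Fa$ and $F\setminus\{a\}$ to $F-a$. Two distinct circuits are {\em modular} if no two distinct circuits have a union properly contained in theirs. If $I$ is independent and $f\in I$, then some cocircuit meets $I$ exactly in $f$: extend $I$ to a basis $B$, and take the complement of the hyperplane spanned by $B-f$.

\subsection{\label{ss:fields}Fields}
We write $[\,\cdot:\cdot\,]_i$ for the inseparable degree of a finite extension, which is multiplicative in towers. A derivation extends uniquely to any separable algebraic extension. These facts, and Gauss's lemma, suffice for Theorem \ref{thm:main}.

For Theorem \ref{thm:der} we also use the following; see \cite[\S\S VIII.4--5]{Lang} and \cite[\S16.5]{Eis}. Let $K'/K$ be finitely generated of transcendence degree $r$. The space of differentials $\Omega_{K'/K}$ is dual to the space of $K$-derivations of $K'$. Its dimension is at least $r$, with equality exactly if $K'/K$ is separable, as it is whenever $K$ is perfect. In the separable case, $y_1,\ldots,y_r$ is a separating transcendence basis if and only if $dy_1,\ldots,dy_r$ is a basis of $\Omega_{K'/K}$.

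\section{\label{sec:skew}Matroids over skew hyperfields}

\subsection{Axioms}
The definitions are those of \cite{Pen18}. Denote the support of $X\in H^E$ by $\underline{X}$. A set $\cC\subseteq H^E$ is the set of circuits of a {\em left $H$-matroid} $(E,\cC)$ if the following hold.
\begin{itemize}
\item[(C0)] The zero vector is not in $\cC$.
\item[(C1)] $H^\star\cdot\cC=\cC$.
\item[(C2)] Whenever $X,Y\in\cC$ and $\underline X\subseteq\underline Y$, we have $Y\in H^\star X$.
\item[(C3)] Whenever $X,Y\in \cC$ have modular supports and $X_e=-Y_e\neq0$, some $Z\in\cC$ has $Z_e=0$ and $Z_f\in X_f\boxplus Y_f$ for all $f\in E$.
\end{itemize}
The supports are the circuits of the {\em underlying} matroid. For a {\em right} $H$-matroid, scalars act on the right.

\subsection{Duality}
Write $X\perp V$ if $0\in\boxplus_{e\in E}X_eV_e$. By distributivity, this implies $\alpha X\perp V\beta$ for all $\alpha,\beta\in H^\star$. A right $H$-matroid $(E,\cD)$ is the {\em dual} of a left $H$-matroid $(E,\cC)$ if the underlying matroids are dual and $X\perp V$ for all $X\in\cC$, $V\in\cD$ with $|\underline X\cap\underline V|\leq3$. The members of $\cD$ are then called {\em cocircuits}. We write $\cC\perp\cD$ if orthogonality holds for all pairs.

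\begin{lemma}\label{lem:dual}
Let $N$ be a matroid on $E$. Let $\cC=H^\star\cdot\cC$ and $\cD=\cD\cdot H^\star$ be subsets of $H^E$ whose sets of supports are the circuits and the cocircuits of $N$, respectively. If $\cC\perp\cD$, then $(E,\cC)$ is a left $H$-matroid with dual $(E,\cD)$. Moreover, $\cC$ contains every vector that is orthogonal to $\cD$ and whose support is a circuit of $N$.
\end{lemma}

\begin{proof}
Axioms (C0) and (C1) are given. For $I$ independent and $f\in I$, choose $V^{I,f}\in\cD$ that equals $1$ at $f$ and vanishes on $I-f$.

(C2): Let $X\in\cC$, and let $X'\perp\cD$ have the same support $C$. Fix $e\in C$ and scale $X$ so that $X_e=X'_e$. For $f\in C-e$, orthogonality to $V=V^{C-e,f}$ gives
$$X_f=-X_eV_e=-X'_eV_e=X'_f.$$
So $X'=X$. This proves (C2) and the last assertion.

(C3): Let $X,Y,e$ be as in the axiom, put $G:=\underline X\cup\underline Y$, and pick $a\in\underline X\setminus\underline Y$. By modularity, $\underline Y$ is the only circuit in $G-a$, so $I:=G-a-e$ is independent. By circuit elimination in $N$ there is a circuit in $G-e$, and it must contain $a$. Take $Z\in\cC$ with this support and with $Z_a=X_a$. Then $Z_f\in X_f\boxplus Y_f$ is clear for $f\notin I$. For $f\in I$, orthogonality of $Y$, $Z$, and $X$ to $V=V^{I,f}$ gives, in turn,
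$$Y_f=X_eV_e,\qquad Z_f=-X_aV_a,\qquad 0\in X_f\boxplus X_eV_e\boxplus X_aV_a=X_f\boxplus Y_f\boxplus -Z_f.$$
Hence $Z_f\in X_f\boxplus Y_f$.

The same argument for $N^*$, with multiplication reversed, shows that $(E,\cD)$ is a right $H$-matroid.
\end{proof}

\section{\label{sec:mono}The hyperfield of monomials}

\subsection{Definition}
From now on, $L$ is algebraically closed of characteristic $p>0$, and $\sigma$ is its Frobenius automorphism. The skew hyperfield $L^\sigma$ consists of $0$ and the monomials $aT^i$ with $a\in L^\star$ and $i\in\Z$. We call $i=:\zeta(aT^i)$ the {\em exponent}. The operations are $aT^i\cdot bT^j=a\sigma^i(b)T^{i+j}$ and, for $i\leq j$,
$$aT^i\boxplus bT^j=\begin{cases}
\{aT^i\}&\text{if }i<j,\\
\{(a+b)T^i\}&\text{if }i=j\text{ and }a+b\neq0,\\
\{0\}\cup\{cT^l: c\in L^\star,\ l>i\}&\text{if }i=j\text{ and }a+b=0.
\end{cases}$$
This is the arithmetic of lowest terms in the skew field of Laurent series $L((T;\sigma))$. In other words, $L^\sigma$ is Krasner's quotient \cite{Kra83} of that skew field by the normal subgroup of series with lowest term $1$; compare \cite{BP19}. We need one property of sums:
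\begin{equation}\label{eq:cancel}
\text{a hypersum of monomials contains $0$ if the coefficients of its terms of least exponent add up to $0$.}
\end{equation}
Indeed, the hypersum of those terms then contains $0$ and every monomial of larger exponent, so it can cancel whatever the other terms contribute.

\subsection{\label{ss:boundary}Rescaling and the boundary matroid}
The following notions from \cite{Pen18} are needed only in Section \ref{sec:flock}. Let $M$ be a left matroid over $L^\sigma$ or over $L$. For bases $Fa,Fb$, the {\em coordinate} $[Fa,Fb]_M$ is $-X_a^{-1}X_b$, where $X$ is a circuit of $M$ supported in $Fab$. Any two elements of a circuit occur as such a pair $a,b$, so the bases and coordinates determine $M$.

Let $M$ be a left $L^\sigma$-matroid. For $m\in\Z^E$, the {\em rescaling} $M^m$ has circuits $(X_eT^{-m_e})_e$ and cocircuits $(T^{m_e}V_e)_e$, where $X$ and $V$ run through the circuits and cocircuits of $M$. A {\em valuation} of $M$ is a function $\nu$ on the bases with
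$$\nu(Fa)-\nu(Fb)=\zeta([Fa,Fb]_M).$$
It is unique up to a constant, as any two bases are linked by exchanges. The {\em boundary matroid} $M_0$ is the $L$-matroid whose bases are the minimizers of $\nu$ and whose coordinates are inherited from $M$. We do not assume that $\nu$ and $M_0$ exist, but exhibit them where they are used.

\section{\label{sec:alg}The $L^\sigma$-matroid of an algebraic representation}

\subsection{Circuit polynomials}
Let $K\subseteq L$ and $x\in L^E$, and write $x_F:=(x_e:e\in F)$. A polynomial $q\in K[X_e:e\in C]$ {\em decorates} the circuit $C$ of $M(K,x)$ if it is irreducible and $q(x_C)=0$. Every circuit has such a polynomial, and by minimality of $C$ it involves each $X_e$ with $e\in C$. Write
$$q=\overline q\left(X_e^{p^{\ell_e}}:e\in C\right)$$
with each $\ell_e$ as large as possible. Put $z_e:=x_e^{p^{\ell_e}}$ and $c_e:=(\partial_e\overline q)(z)$, where $\partial_e$ is the partial derivative in the variable indexed by $e$. The {\em $\sigma$-derivative} $d^\sigma(q)\in(L^\sigma)^E$ has entries $c_eT^{\ell_e}$ for $e\in C$, and $0$ elsewhere.

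\begin{lemma}\label{lem:poly}
If $q$ decorates $C$ and $e\in C$, then $c_e\neq0$. Moreover, $[K(x_{Ie}):K(x_I)]_i=p^{\ell_e}$ for every independent set $I\supseteq C-e$.
\end{lemma}

\begin{proof}
As $x_I$ is algebraically independent, Gauss's lemma shows that $q(x_{C-e},X_e)$ is irreducible over $K(x_I)$. It equals $g(X_e^{p^{\ell_e}})$ for some $g$, which is irreducible as well, and $g'\neq0$ by the choice of $\ell_e$. So $g$ is separable. Hence $c_e=g'(z_e)\neq0$, and $x_e$ has inseparable degree $p^{\ell_e}$.
\end{proof}

\subsection{\label{ss:delta}A derivative with values in $L^\sigma$}
Fix an algebraically closed field $k\subseteq L$ and an element $t\in L\setminus k$, and let $A$ be the algebraic closure of $k(t)$ in $L$. For $n\in\Z$, let $S_n\subseteq A$ be the separable closure of $k(\sigma^n(t))$, and let $D_n$ be the unique $k$-derivation of $S_n$ with $D_n(\sigma^n(t))=1$. Since $\sigma$ is an automorphism of $L$ that maps $k$ onto $k$,
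\begin{equation}\label{eq:shift}
S_{n+1}=\sigma(S_n)\subseteq S_n\qquad\text{and}\qquad D_{n+1}\circ\sigma=\sigma\circ D_n.
\end{equation}
Also, $D_n$ vanishes on $S_{n+1}$, which consists of $p$-th powers of elements of $S_n$.

\begin{lemma}\label{lem:level}
For each $y\in A\setminus k$, there is exactly one $n\in\Z$ such that $y\in S_n$ and $D_n(y)\neq0$.
\end{lemma}

\begin{proof}
Such an $n$ is the largest integer with $y\in S_n$, so it is unique. The pair $(t,y)$ is a circuit over $k$. By Lemma \ref{lem:poly}, there is a relation $\overline q(\sigma^i(t),w)=0$ over $k$, with $w=\sigma^j(y)$, at which both partial derivatives $c_1,c_2$ are nonzero. Thus $w\in S_i$ and $D_i(w)=-c_1/c_2\neq0$. By \eqref{eq:shift}, $n=i-j$ is as required.
\end{proof}

Define $\delta:A\to L^\sigma$ by
$$\delta(y):=D_n(y)\,T^n\quad\text{for $y\notin k$, with $n$ as in Lemma \ref{lem:level}},\qquad \delta(y):=0\quad\text{for }y\in k.$$
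By \eqref{eq:shift} we have $\delta(\sigma(y))=\sigma(D_n(y))T^{n+1}=T\delta(y)$ for $y\notin k$, and so
\begin{equation}\label{eq:equi}
\delta(\sigma^j(y))=T^j\,\delta(y)\qquad\text{for all }y\in A\text{ and }j\in\Z.
\end{equation}
The next lemma is the chain rule for $\delta$. We write $\delta(x):=(\delta(x_e):e\in E)$.

\begin{lemma}\label{lem:chain}
Suppose $K\subseteq k$ and $x\in A^E$. If $q$ decorates a circuit $C$ of $M(K,x)$, then $d^\sigma(q)\perp\delta(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:equi}, the terms of the hypersum are $c_eT^{\ell_e}\delta(x_e)=c_e\,\delta(z_e)$ for $e\in C$. We may assume that they are not all zero. Let $n$ be the least exponent that occurs. Then every $z_e$ lies in $S_n$, and applying $D_n$ to $\overline q(z)=0$ gives
$$\sum_{e\in C}c_e\,D_n(z_e)=0.$$
If $\delta(z_e)$ has exponent $n$, then $c_eD_n(z_e)$ is the coefficient of $c_e\delta(z_e)$. Otherwise $z_e\in S_{n+1}$ and $D_n(z_e)=0$. Now apply \eqref{eq:cancel}.
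\end{proof}

\subsection{Circuits and cocircuits}
Let $K\subseteq L$ and $x\in L^E$ be arbitrary, and let $A$ be the algebraic closure of $K(x)$ in $L$. For a hyperplane $J$ of $M(K,x)$, let $k_J$ be the algebraic closure of $K(x_J)$ in $L$. Then $A$ has transcendence degree $1$ over $k_J$. So each $t\in A\setminus k_J$ gives a map $\delta_{J,t}:A\to L^\sigma$ as above, with $k=k_J$. Put
\begin{align*}
\cC_x&:=\{\alpha\cdot d^\sigma(q):\ q\text{ decorates a circuit of }M(K,x),\ \alpha\in(L^\sigma)^\star\},\\
\cD_x&:=\{\delta_{J,t}(x)\cdot\beta:\ J\text{ a hyperplane of }M(K,x),\ t\in A\setminus k_J,\ \beta\in(L^\sigma)^\star\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $K\subseteq L$ be fields of characteristic $p>0$ with $L$ algebraically closed, let $E$ be finite, and let $x\in L^E$. Then $M^\sigma(K,x):=(E,\cC_x)$ is a left $L^\sigma$-matroid with underlying matroid $M(K,x)$. Its dual is $(E,\cD_x)$, and $\cC_x\perp\cD_x$.
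\end{theorem}

\begin{proof}
If $q$ decorates $C$, then $d^\sigma(q)$ has support $C$ by Lemma \ref{lem:poly}. Since $x_e\in k_J$ exactly if $e\in J$, the support of $\delta_{J,t}(x)$ is the cocircuit $E\setminus J$. By Lemma \ref{lem:chain} we have $\cC_x\perp\cD_x$, so Lemma \ref{lem:dual} applies.
\end{proof}

\subsection*{Example}
Let $s,t$ be algebraically independent over $K$, and take $x=(s,t,s+t^p)$. The only circuit is decorated by $q=X_1+X_2^p-X_3$, and $d^\sigma(q)=(1,T,-1)$. For $J=\{1\}$ we find $x_3\in S_1$ and $D_1(x_3)=1$, so $\delta_{J,t}(x)=(0,1,T)$. The chain rule reads $0\in T\boxplus -T$.

\section{\label{sec:flock}Derivations and flocks}

\subsection{Twists and the Lindstr\"om valuation}
We keep the hypotheses of Theorem \ref{thm:main}, and put $M:=M^\sigma(K,x)$.

\begin{lemma}\label{lem:twist}
For each $m\in\Z^E$ we have $M^\sigma(K,\sigma^m(x))=M^m$. If $K'\subseteq L$ is an algebraic extension of $K$, then $M^\sigma(K',x)=M$.
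\end{lemma}

\begin{proof}
Neither change affects the algebraic matroid, the fields $A$ and $k_J$, or the maps $\delta_{J,t}$. So the two sides of each equation have the same cocircuits, by \eqref{eq:equi} in the first case. By the last assertion of Lemma \ref{lem:dual}, they have the same circuits.
\end{proof}

\begin{lemma}\label{lem:val}
The Lindstr\"om valuation $\nu(B):=\log_p[K(x):K(x_B)]_i$ is a valuation of $M$.
\end{lemma}

\begin{proof}
Let $Fa,Fb$ be bases, let $q$ decorate the circuit in $Fab$, and put $h:=\log_p[K(x):K(x_{Fab})]_i$. By Lemma \ref{lem:poly},
\begin{equation}\label{eq:nu}
\nu(Fa)=h+\ell_b\qquad\text{and}\qquad\nu(Fb)=h+\ell_a.
\end{equation}
Hence $\nu(Fa)-\nu(Fb)=\ell_b-\ell_a=\zeta([Fa,Fb]_M)$.
\end{proof}

\subsection{The spaces of derivations}
For $y\in L^E$, let $\Der(K,y)\subseteq K(y)^E$ be the space of vectors $(D(y_e))_e$, where $D$ is a $K$-derivation of $K(y)$. It is the intersection of $K(y)^E$ with its $L$-span.

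\begin{theorem}\label{thm:der}
Let $m\in\Z^E$ and $y=\sigma^m(x)$. Suppose that $K(y)/K$ is separable, as holds for every $m$ if $K$ is perfect. Then $(M^m)_0$ is the $L$-matroid of the vectors $dy_e\in L\otimes_{K(y)}\Omega_{K(y)/K}$. Its cocircuits span the same subspace of $L^E$ as $\Der(K,y)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:twist} we may take $m=0$. Let $P$ be the $L$-matroid of the $dx_e$, whose circuits are the linear relations of minimal support. The $dx_e$ span the space of differentials. So by Section \ref{ss:fields}, $B$ is a basis of $P$ exactly if $x_B$ is a separating transcendence basis, that is, exactly if $B$ is a basis of $M$ with $\nu(B)=0$. As $\nu\geq0$, the bases of $P$ are the minimizers of $\nu$.

Let $Fa,Fb$ be two of them, and let $q$ decorate the circuit $C$ of $M(K,x)$ in $Fab$. By \eqref{eq:nu}, $\ell_a=\ell_b=0$. Therefore the relation
$$\sum_{e\in C}(\partial_eq)(x)\,dx_e=0$$
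has coefficients $c_a$ and $c_b$ at $a$ and $b$. Up to scaling, it is the only linear relation supported in $Fab$. Hence $[Fa,Fb]_P=-c_a^{-1}c_b=[Fa,Fb]_M$, and so $P=M_0$.

The cocircuits of $P$ are the nonzero vectors of minimal support in the space of all $(\lambda(dx_e))_e$, with $\lambda$ an $L$-linear functional, and they span this space. It is the $L$-span of $\Der(K,x)$, since derivations are dual to differentials.
\end{proof}

Thus for perfect $K$, the matroid $M$ determines the Frobenius flock $m\mapsto\Der(K,\sigma^m(x))$. The converse, also from \cite{Pen18}, now takes a few lines.

\begin{corollary}
If $K$ is perfect, then the spaces $\Der(K,\sigma^m(x))$ for $m\in\Z^E$ determine $M$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:der}, they determine all $(M^m)_0$. We have
$$[Fa,Fb]_{M^m}=T^{m_a}[Fa,Fb]_MT^{-m_b},$$
so $\nu_m(B):=\nu(B)+\sum_{e\in B}m_e$ is a valuation of $M^m$. It suffices to show that each basis of $M$, and each pair of bases $Fa,Fb$, minimizes $\nu_m$ for some $m$. Let $w$ be a large integer. For a basis $B$, take $m_e=-w$ on $B$ and $m_e=0$ elsewhere. For a pair, take $m_a=-\nu(Fa)$, $m_b=-\nu(Fb)$, $m_e=-w$ on $F$, and $m_e=w$ outside $Fab$.
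\end{proof}

\section{\label{sec:final}Final remarks}

\subsection{The cocircuit formula}
The set $\cC_x$ is exactly the one defined in \cite{Pen18}. The cocircuits are described there as the right multiples of the vectors
\begin{equation}\label{eq:old}
\left(T^{n_e}D\left(\sigma^{-n_e}(x_e)\right):e\in E\right).
\end{equation}
Here $D$ is a nonzero $K(x_J)$-derivation of the separable closure $S$ of $K(x)$, and $n_e$ is maximal such that $\sigma^{-n_e}(x_e)\in S$. Read literally, this fails in the example of Section \ref{sec:alg}. There all $n_e$ are $0$, and $J=\{1\}$ with $D=\partial/\partial t$ gives $(0,1,0)$, whose support is not a cocircuit.

The formula becomes correct if $K$ is first replaced by $k_J$, with the entries in $J$ read as $0$. To see this, let $t$ be a separating element of $k_J(x)/k_J$. Then $S=S_0$, and $D$ is $D_0$ times a scalar $\beta\in S^\star$. For $e\notin J$, the integer $n_e$ is that of Lemma \ref{lem:level}. So by \eqref{eq:shift}, the vector \eqref{eq:old} equals $\delta_{J,t}(x)\cdot\beta$.

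No other outcome is possible. The proof of (C2) in Lemma \ref{lem:dual} uses only supports that meet in at most two elements, so it shows that the dual of $(E,\cC_x)$ is unique.

\subsection{Imperfect ground fields}
The conclusion of Theorem \ref{thm:der} about $\Der(K,y)$ is stated in \cite{Pen18} without a separability hypothesis, but it fails whenever $K(y)/K$ is inseparable. In that case $\dim\Der(K,y)$ exceeds the rank $r$ of $M$, while the cocircuits of an $L$-matroid of rank $r$ span a space of dimension $r$. For instance, a single element $y=a^{1/p}\notin K$ with $a\in K$ has rank $0$ and admits a nonzero derivation.

The boundary matroids can still be described for such $K$. By Lemma \ref{lem:twist}, replacing $K$ by its perfect closure does not change $M$, and Theorem \ref{thm:der} then applies to every $m$.

\subsection{General hyperfields}
The paper \cite{Pen18} also axiomatizes matroids over arbitrary skew hyperfields by quasi-Pl\"ucker coordinates, and characterizes abstract flocks of such matroids. These separate results, which do not involve field extensions, are neither used nor reproved here.

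\end{document}
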